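\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\pp}{\mathfrak p}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Em}{E_{\min}}
\newcommand{\z}{\mathbf z}
\newcommand{\kk}{\mathbf k}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\TW}{(\mathrm{TW}_c)}

\title{Uniqueness and stability of minimizing travelling waves at arbitrary momentum for generic nonlinear Schr\"odinger equations}
\author{Claude}
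\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the nonlinear Schr\"odinger equation in the plane with nonzero condition at infinity, minimizing the energy at fixed momentum produces travelling waves. Chiron and Pacherie proved that the minimizer is unique for the Gross--Pitaevskii nonlinearity at large momentum. We treat the whole range of momenta, for all analytic nonlinearities outside a set of infinite codimension. Except for a locally finite set of momenta, the minimizer is unique up to the symmetries of the equation and is nondegenerate. At every momentum, each minimizer is orbitally stable. Exceptional momenta do occur for an open set of nonlinearities. The result covers almost every small perturbation of the Gross--Pitaevskii nonlinearity, but we do not prove it for that nonlinearity itself. The main step is to show that a travelling wave is determined by the distribution function of its modulus.
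\end{abstract}

\section{Introduction and statement of the results}

This paper is about the equation
\begin{equation}\tag{NLS}
i\p_t\Psi+\Delta\Psi-2V'(|\Psi|^2)\Psi=0
\end{equation}
for $\Psi:\R\times\R^2\to\C$, with $|\Psi|\to1$ at spatial infinity. We call the potential $V$ \emph{admissible} if
\[
V(s)=\tfrac14(1-s)^2a(s),
\]
where $a$ is real analytic on $[0,\infty)$, $a(1)=1$, $\inf a>0$, and $a,a'$ grow at most polynomially. The choice $a\equiv1$ gives the Gross--Pitaevskii equation. The condition $a(1)=1$ normalizes the speed of sound to $\sqrt2$. The energy and the energy space are
\[
E(u)=\int_{\R^2}\tfrac12|\nabla u|^2+V(|u|^2),\qquad
\mathcal E=\{u\in H^1_{\rm loc}(\R^2,\C):\ \nabla u\in L^2,\ |u|-1\in L^2\},
\]
and $\mathcal E$ carries the semi-distance $D_0(u,v)=\|\nabla u-\nabla v\|_{L^2}+\||u|-|v|\|_{L^2}$.

Put $\langle z,z'\rangle=\re(z\bar z')$. For $u\in\mathcal E$ one can write $\langle i\p_2u,u\rangle=g_1+\p_2g_2$ with $g_1\in L^1$ and $\nabla g_2\in L^2$, and the momentum is $P(u)=\frac12\int g_1$. It is well defined, and $E$ and $P$ are continuous for $D_0$; see \cite{CM}. For the Cauchy problem we refer to \cite{Gallo}. By a solution of (NLS) we mean one that is continuous for $D_0$ and conserves $E$ and $P$.

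\subsection{Travelling waves for (NLS)}

The function $u(x_1,x_2+ct)$ solves (NLS) when
\[
\TW(u):=-ic\p_2u-\Delta u+2V'(|u|^2)u=0 .
\]
Below, a \emph{wave} is a nonconstant solution $u\in\mathcal E$ of this equation with $0<c<\sqrt2$. Its \emph{action} is $E(u)-cP(u)$. Its \emph{orbit} is the set of the functions $e^{i\gamma}u(\cdot-X)$. The equation is also invariant under the reflections $u\mapsto u(-x_1,x_2)$ and $u\mapsto\bar u(x_1,-x_2)$. Two waves are \emph{congruent} if they differ by a translation, a phase shift and these reflections. A congruence class thus consists of at most four orbits.

For the Gross--Pitaevskii equation, Jones, Putterman and Roberts \cite{JR,JPR} computed a curve of waves covering all subsonic speeds and conjectured its stability. Existence is now known at every momentum \cite{BGS}, at almost every speed \cite{BR} and, very recently, at every speed \cite{GLQW}. The waves of \cite{BGS} solve the problem
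\[
\Em(\pp)=\inf\{E(u):\ u\in\mathcal E,\ P(u)=\pp\},
\]
whose set of minimizers we denote by $\mathcal S_\pp$. For general potentials, the following holds.

\begin{theorem}[Chiron--Mari\c s, {\cite[Theorem 1.1]{CM}}]\label{thCM}
Let $V$ be admissible. The function $\Em$ is concave and increasing, $\Em(\pp)\le\sqrt2\,\pp$, $\Em'(0+)=\sqrt2$, and $\Em(\pp)/\pp\to0$ as $\pp\to\infty$.

Assume also that $a'(1)\ne-1$, and let $\pp>0$. Every sequence with $P(u_n)\to\pp$ and $E(u_n)\to\Em(\pp)$ has a subsequence that converges for $D_0$, after translations, to an element of $\mathcal S_\pp$. The elements of $\mathcal S_\pp$ are waves with speeds in $[\Em'(\pp+),\Em'(\pp-)]\subset(0,\sqrt2)$.
\end{theorem}

By the argument of Cazenave and Lions \cite{CL}, the set $\mathcal S_\pp$ is then stable as a whole. This does not prevent a solution from drifting along $\mathcal S_\pp$. We call a wave $u$ \emph{orbitally stable} if, for every $\varepsilon>0$, all solutions starting close enough to $u$ remain within distance $\varepsilon$ of the orbit of $u$. We also introduce the linearized operator
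\[
L_u\phi=-ic\p_2\phi-\Delta\phi+2V'(|u|^2)\phi+4V''(|u|^2)\langle u,\phi\rangle u .
\]
Let $K(u)$ be the real vector space of solutions of $L_u\phi=0$ such that $\re(\phi/u)$ and $\nabla(\phi/u)$ are square integrable near infinity. It contains $K_0(u)=\operatorname{span}(iu,\p_1u,\p_2u)$, and $u$ is \emph{nondegenerate} if $K(u)=K_0(u)$.

Uniqueness and nondegeneracy of the minimizers are raised as open problems in \cite{CM}. The closest result on uniqueness is the following.

\begin{theorem}[Chiron--Pacherie, \cite{CP}]\label{thCP}
For $a\equiv1$ and $\pp$ large enough, $\mathcal S_\pp$ is a single orbit, which is orbitally stable.
\end{theorem}

Its proof relies on the fact that the minimizer looks like two distant vortices. Near the speed of sound there is another approximate solution, the KP-I lump; see \cite{LWWY}. At intermediate momenta no approximate solution is available, and the waves are not radial. We know of no earlier uniqueness or nondegeneracy result in that range, for any potential. Moreover, uniqueness cannot hold for all $V$ and all $\pp$. This is indicated by the computations of Chiron and Scheid \cite{CS}, and Pacherie \cite{Pa} reports on joint work with Mari\c s in which non-uniqueness is proved for certain nonlinearities.

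\subsection{Uniqueness and stability at arbitrary momentum}

Fix an admissible potential $V_0=\frac14(1-s)^2a_0(s)$, for instance the Gross--Pitaevskii one. We perturb it in the Banach space
\[
\B=\Big\{b(s)=\sum_{k\ge1}b_k\Big(\frac{s-1}{s+3}\Big)^k:\ b_k\in\R,\ \|b\|:=\sum_k|b_k|<\infty\Big\},
\]
whose elements are holomorphic and bounded in $\{\re s>-1\}$. We set
\[
V_b(s)=\tfrac14(1-s)^2\big(a_0(s)+b(s)\big),
\]
and we denote by $\mathcal U\subset\B$ the open set where $V_b$ is admissible.

A subset of $\B$ is \emph{negligible} if it is contained in a countable union of closed sets $N$ with the following property: for some finite set of coordinates $b_k$, every slice of $N$ obtained by freezing the other coordinates has Lebesgue measure zero. A negligible set is meagre. It also has probability zero whenever the $b_k$ are independent random variables with absolutely continuous laws.

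A set $\mathcal A$ has \emph{infinite codimension} if $\mathcal A+H$ is negligible for every finite dimensional subspace $H\subset\B$. In other words, however many parameters it has, a generic affine family $b+H$ does not meet $\mathcal A$ at all.

\begin{theorem}\label{main}
There is a set $\mathcal A\subset\B$ of infinite codimension such that the following holds for $V=V_b$, whenever $b\in\mathcal U\setminus\mathcal A$ and $(a_0+b)'(1)\neq-1$.
\begin{enumerate}
\item For every $\pp>0$, the set $\mathcal S_\pp$ is a finite union of orbits, and every minimizer is orbitally stable.
\item There is a locally finite set $\mathcal P\subset(0,\infty)$ such that, for $\pp\notin\mathcal P$, the minimizer is unique up to congruence and is nondegenerate.
\item Outside $\mathcal P$, the function $\Em$ is analytic with $\Em''<0$, and the minimizers locally form an analytic branch with speed $\Em'(\pp)$.
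\end{enumerate}
If, in addition, $b$ avoids a certain negligible set, then $\mathcal S_\pp$ consists of one congruence class when $\Em$ is differentiable at $\pp$, and of exactly two otherwise.
\end{theorem}

\begin{remark}
Take $a_0\equiv1$ and $b_k=\varepsilon2^{-k}\xi_k$, with $0<\varepsilon<1$ and $\xi_k$ independent and uniform in $[-1,1]$. Then all the conclusions hold almost surely, however small $\varepsilon$ is. We do \emph{not} prove that $0\notin\mathcal A$. For the Gross--Pitaevskii potential itself, uniqueness at intermediate momenta therefore remains open. The one conclusion that we obtain for every admissible potential with $a'(1)\ne-1$, including that one, is that $\Em$ is analytic outside a locally finite set. Note also that our uniqueness is up to the two reflections, which are not needed in Theorem \ref{thCP}.
\end{remark}

The set $\mathcal P$ cannot be removed, even generically and even for convex potentials. The next statement gives an explicit open set of examples of the phenomenon described in \cite{CS,Pa}.

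\begin{theorem}\label{corner}
Let $a(s)=s^2-3s+3+\varepsilon(s-1)+b(s)$, with $\varepsilon\in\R$ and $b\in\B$. If $|\varepsilon|+\|b\|$ is small enough and $\varepsilon+b'(1)\ne0$, then $V$ is strictly convex, and for some $\pp>0$ there are two minimizers with different speeds.
\end{theorem}

\subsection{A result for all travelling waves}

Theorem \ref{main} follows from a statement that involves neither minimality, nor symmetry, nor any assumption on the vortices.

\begin{theorem}\label{all}
For all $b\in\mathcal U$ outside a set of infinite codimension, the waves of $V_b$ have the following properties.
\begin{enumerate}
\item Only finitely many congruence classes can share a given speed and action, or a given momentum and energy.
\item Only finitely many triples $(c,P,E)$ are shared by two noncongruent waves.
\item For all but countably many $c$, all the waves of speed $c$ are nondegenerate, and noncongruent ones have different actions.
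\item Two waves whose moduli have the same distribution are congruent.
\end{enumerate}
If $b$ also avoids a certain negligible set, there are at most two classes in 1, and there is no triple as in 2.
\end{theorem}

Let us comment on the method. Generic nondegeneracy is usually proved by parametric transversality \cite{AR}, as in White's theorem on bumpy metrics \cite{Wh}; see \cite{Joly} for the measure theoretic version. The perturbation is then typically a function of the space variable. For perturbations of an autonomous nonlinearity, the classical result is that of Brunovsk\'y and Chow \cite{BC}, in one space dimension. Here we may only change a function of the single variable $|u|$. To first order, such a change sees nothing of a wave except the distribution of $|u|$. The heart of the paper is therefore statement 4, together with its infinitesimal versions (Proposition \ref{rigid}).

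The proof of that proposition borrows two general ideas. One is the generation of new directions by commutators, from control theory \cite{AS}. The other is Cartan's recognition of a geometric object from the relations between its differential invariants \cite{Ol}. Exceptional sets of infinite codimension are familiar from singularity theory \cite{To}.

\medskip
Section \ref{s2} reduces the problem to finite dimension. Section \ref{s3} proves the rigidity result. Theorems \ref{all} and \ref{main} are deduced in Section \ref{s4}, and Theorem \ref{corner} is proved in Section \ref{s5}.

\section{Reduction to finite dimension}\label{s2}

\subsection{Toolbox}

Let $u$ be a wave. On discs of radius one, $u$ is bounded in $H^1$, hence in every $L^r$ with $r<\infty$. Elliptic estimates then bound $u$ and all its derivatives in terms of $\|\nabla u\|_{L^2}+\||u|-1\|_{L^2}$, locally uniformly in $b$. The function $u$ is real analytic \cite{Mo}, and so are the elements of $K(u)$. Since $\nabla u$ solves a linear elliptic system with smooth bounded coefficients,
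\begin{equation}\label{tail}
\|\nabla u\|_{H^k(|x|>r+1)}\le C_k\|\nabla u\|_{L^2(|x|>r)} .
\end{equation}
Hence $\nabla u\to0$ and $|u|\to1$ at infinity. Outside a disc, $u=\rho e^{i\theta}$ with $\theta$ single valued, because $\nabla u\in L^2$. We will use the Pohozaev identities (see \cite{Ma})
\begin{equation}\label{poho}
cP(u)=2\int V(|u|^2),\qquad E(u)-cP(u)=\int|\p_1u|^2 .
\end{equation}
Set $U=e^{icx_2/2}u$ and $W(r)=V(r^2)$. Then $\Delta U=(2V'(|U|^2)-c^2/4)U$, an equation that is invariant under all isometries of the plane. Writing locally $U=\rho e^{i\Theta}$, with $\Theta=\theta+cx_2/2$, we get
\begin{equation}\label{mad}
\Delta\rho=W'(\rho)+\rho\Big(|\nabla\Theta|^2-\frac{c^2}4\Big),\qquad \dv(\rho^2\nabla\Theta)=0 .
\end{equation}
We have $\rho\not\equiv1$, since otherwise $\theta$ would be harmonic with $\nabla\theta\in L^2$. By analyticity, $\rho$ is not constant on any open set.

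Finally, if $v\in\mathcal E$ and $D_0(u,v)=0$, then $v=u$. Indeed, $v=u+z$ for a constant $z$. If $z\ne0$, the relation $|u+z|=|u|$ confines $u$ to a line. This gives $P(u)=0$, contradicting \eqref{poho}.

We use transversality in the following form.

\begin{lemma}\label{sard}
Let $G(\z,b)$ be a smooth map from an open subset of $\R^n\times\B$ to $\R^M$. Consider the set of those $b$ for which, at some $\z$, we have $G=0$, $\p_bG$ is onto and $\p_\z G$ is not onto. This set is negligible.
\end{lemma}

\begin{proof}
Near such a point $(\z,b)$, choose $M$ coordinates $b_k$ with respect to which $\p_bG$ is invertible. Work in a closed product neighbourhood with compact first factor. There, the points where $G=0$ and $\p_\z G$ is not onto have a closed projection on $\B$. Once the other coordinates are frozen, $\{G=0\}$ is locally the graph of a smooth map from $\R^n$ to $\R^M$, and the points in question are its critical points. Sard's theorem applies. Countably many such neighbourhoods suffice, since $\B$ is separable.
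\end{proof}

\subsection{Charts}

Let $\mathcal T$ be the countable family of finite unions of nontrivial compact intervals that have rational endpoints and lie in $(0,1)\cup(1,\infty)$. We say that $T\in\mathcal T$ is \emph{regular} for $u$ if $\nabla|u|\neq0$ on the compact set $|u|^{-1}(T)$. We say that $T$ is \emph{suitable} for finitely many waves if it is regular for each of them and its interior meets the range of each modulus. Suitable sets exist by Sard's theorem.

Let $\mathcal W$ be the set of triples $(u,c,b)$ such that $b\in\mathcal U$ and $u$ is a wave of speed $c$ for $V_b$. It is a separable metric space for $D_0(u,u')+|c-c'|+\|b-b'\|$.

\begin{proposition}\label{chart}
Let $(u_*,c_*,b_*)\in\mathcal W$, and let $T$ be regular for $u_*$. Then $d=\dim K(u_*)$ is finite, and there is a family $u(y,c,b)\in\mathcal E$, defined near $(0,c_*,b_*)\in\R^d\times\R\times\B$, with the following properties.
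\begin{enumerate}
\item The function $f(y,c,b)=(E-cP)(u(y,c,b))$ is analytic, and
\[
\p_cf=-P(u),\qquad \p_bf[\dot b]=\frac14\int(1-|u|^2)^2\,\dot b(|u|^2).
\]
\item The function $u(y,c,b)$ is a wave of speed $c$ if and only if $\p_yf=0$. In that case $\xi\mapsto\p_yu\,\xi$ is an isomorphism from $\ker\p_y^2f$ onto $K(u)$. All the elements of an open neighbourhood of $(u_*,c_*,b_*)$ in $\mathcal W$ are obtained in this way.
\item For all values of the parameters, $T$ is regular for $u$. Near $|u|^{-1}(T)$, the function $u$ is smooth in $(x,y,c,b)$ and satisfies $\TW(u)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} As in \cite{CP}, we perturb additively near the zeros and through the modulus and the phase far away. Choose a closed disc $\Omega$ on which $|u_*|\notin T$. Choose $R$ such that $\Omega\cup|u_*|^{-1}(T)\subset B_{R-1}$ and $|u_*|\ge1/2$ outside $B_R$, where $B_r=\{|x|<r\}$. Let $\chi$ be a smooth cutoff, equal to $0$ on $B_R$ and to $1$ outside $B_{R+1}$. For $\phi:\R^2\to\C$, put
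\[
\varphi=\chi\im(\phi/u_*),\qquad w=\phi-i\varphi u_*,\qquad v=u_*+w,\qquad \Xi(\phi)=e^{i\varphi}v .
\]
For $k=1,2$, let $X^k$ be the Hilbert space with norm $(\|w\|_{H^k}^2+\|\nabla\varphi\|_{H^{k-1}}^2)^{1/2}$. Truncation and logarithmic cutoffs show that $C_c^\infty$ is dense in $X^1$. Let $Y=L^2\cap(X^1)^*$.

We have $\Xi(\phi)=u_*+\phi$ in $B_R$. Outside $B_{R+1}$, we have $\Xi(u_*\psi)=u_*(1+\psi_1)e^{i\psi_2}$, where $\psi=\psi_1+i\psi_2$. In between, $\Xi$ acts pointwise by local diffeomorphisms of $\C$. The action $S=(E-cP)\circ\Xi$ equals
\[
\int\tfrac12|\nabla v+iv\nabla\varphi|^2+V_b(|v|^2)
-cP(u_*)-c\int\langle i\p_2u_*,w\rangle+\tfrac12\langle i\p_2w,w\rangle+\tfrac12(1-|v|^2)\p_2\varphi .
\]
Since $H^2\subset L^\infty$ and $H^1\subset L^4$, it is analytic in $(\phi,c,b)$ for $\phi$ small in $X^2$. By the same embeddings, $\p_\phi S$ is analytic with values in $(X^1)^*$. It is also analytic with values in $L^2$, since
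\[
\p_\phi S[\dot\phi]=\int\big\langle e^{-i\varphi}\TW(\Xi\phi),\,\dot\phi+iw\dot\varphi\big\rangle .
\]
Thus $\p_\phi S$ is analytic with values in $Y$. Its derivative at $(0,c_*,b_*)$ is $L=L_{u_*}$.

\medskip
\emph{Step 2: the Fredholm property.} Let $\rho,\Theta$ refer to $u_*$. Outside $B_R$,
\begin{equation}\label{Lpsi}
L(u_*\psi)=u_*\Big(-\Delta\psi-2\Big(\frac{\nabla\rho}\rho+i\nabla\Theta\Big)\cdot\nabla\psi+4\rho^2V''(\rho^2)\psi_1\Big).
\end{equation}
For test functions supported there, \eqref{mad} gives
\[
\int\langle L(u_*\psi),u_*\psi\rangle=\int\rho^2\big(|\nabla\psi|^2+4\rho^2V''(\rho^2)\psi_1^2+4\psi_1\nabla\Theta\cdot\nabla\psi_2\big).
\]
At infinity, the coefficients converge to those of $|\nabla\psi|^2+2\psi_1^2+2c_*\psi_1\p_2\psi_2$, which is coercive because $c_*^2<2$. A partition of unity then yields
\[
\int\langle L\phi,\phi\rangle\ge\delta\|\phi\|_{X^1}^2-C\|\phi\|^2_{L^2(B_{R'})}
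\]
for some $\delta,C,R'>0$. Hence $L:X^1\to(X^1)^*$ is symmetric and Fredholm, with kernel $K(u_*)$. By \eqref{Lpsi}, if $\phi\in X^1$ and $L\phi\in L^2$, then $\phi\in X^2$.

\medskip
\emph{Step 3: the reduction.} The elements of $K(u_*)$ are analytic. We can therefore choose $\mathfrak e_1,\dots,\mathfrak e_d\in C_c^\infty(\Omega)$ such that the forms $\ell_j(\phi)=\int\langle\mathfrak e_j,\phi\rangle$ are independent on $K(u_*)$. Consider the system
\begin{equation}\label{LS}
\p_\phi S(\phi,c,b)=\sum_j\mu_j\mathfrak e_j,\qquad \ell_j(\phi)=y_j\quad(1\le j\le d).
\end{equation}
By Step 2, its linearization in $(\phi,\mu)$ is an isomorphism from $X^2\times\R^d$ onto $Y\times\R^d$. The implicit function theorem gives an analytic solution $(\phi,\mu)(y,c,b)$. The function $u=\Xi(\phi)$ satisfies $\TW(u)=\sum\mu_j\mathfrak e_j$. Differentiating $f=S(\phi(y,c,b),c,b)$ gives $\p_yf=\mu$ and the formulas in 1.

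Statement 3 follows from interior regularity and from the embedding $H^2\subset L^\infty$, after shrinking the parameter domain so that $|u|^{-1}(T)\subset B_{R-1}\setminus\Omega$.

Suppose that $\mu=0$. If $\p_y\mu\,\xi=0$, then $\p_yu\,\xi\in K(u)$. Conversely, let $\psi\in K(u)$. By the regularity argument of Step 2, $\psi=\Xi'(\phi)\dot\phi$ for some $\dot\phi\in X^2$. The pair $(\dot\phi,0)$ solves the linearization of \eqref{LS}, so $\psi=\p_yu\,\xi$ with $\xi=\ell(\dot\phi)$.

\medskip
\emph{Step 4: nearby waves.} Let $(u_n,c_n,b_n)\to(u_*,c_*,b_*)$ in $\mathcal W$. The $u_n$ are bounded in every $C^k$. Any local limit is at $D_0$-distance zero from $u_*$, so $u_n\to u_*$ in $C^k_{\rm loc}$. By \eqref{tail}, the norms of $\nabla u_n$ in $H^1$ and of $|u_n|-1$ in $H^2$ over $\{|x|>r\}$ tend to zero as $r\to\infty$, uniformly in $n$. We may thus lift $u_n/u_*$ outside $B_R$, and we obtain $u_n=\Xi(\phi_n)$ with $\phi_n\to0$ in $X^2$. Local uniqueness for \eqref{LS} completes the proof of 2.
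\end{proof}

We call such a family a \emph{chart} for $T$, and we say that it \emph{covers} the waves in the open neighbourhood of statement 2. By separability, we fix for each $T\in\mathcal T$ countably many charts that cover all the elements of $\mathcal W$ for which $T$ is regular. These charts form the \emph{atlas}.

\subsection{The modulus determines the phase}

\begin{lemma}\label{orth}
Let $\rho$ be the modulus of a wave. Let $\psi,\varphi$ be real analytic outside a disc, with
\[
\dv(\rho^2\nabla\psi)=\dv(\rho^2\nabla\varphi)=0,\qquad\nabla\psi\cdot\nabla\varphi=0 .
\]
If $\nabla\psi$ has a nonzero limit at infinity, then $\varphi$ is constant.
\end{lemma}

\begin{proof}
We may assume that the limit is $\vec e_1$. On a half-plane $\{x_1+x_2>R\}$, define $\psi^*$ by $\nabla\psi^*=\rho^2\nabla^\perp\psi$. For large $R$, the differential of $(\psi,\psi^*)$ is within $1/3$ of the identity. This map is then injective, and by the contraction principle its image contains a quadrant $[r,\infty)^2$. On that quadrant, $\rho\to1$ at infinity.

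In these orthogonal coordinates we have $\varphi=h(\psi^*)$. The equation for $\varphi$ says that $\rho^4h'(\psi^*)$ depends only on $\psi$. Letting $\psi\to\infty$ shows that $h'$ is constant. If $h'\neq0$, then $\rho$ depends only on $\psi$. Letting $\psi^*\to\infty$ then gives $\rho=1$ on an open set, which is impossible.
\end{proof}

\begin{lemma}\label{phase}
Let $u$ be a wave of speed $c$, with modulus $\rho$.
\begin{enumerate}
\item Let $u'$ be a wave for the same potential and the same speed, with $|u'|\circ A=\rho$ for an isometry $A$. Then the linear part of $A$ is diagonal. Moreover, $u'\circ A=e^{i\gamma}u$ if that linear part fixes $\vec e_2$, and $u'\circ A=e^{i\gamma}\bar u$ otherwise. In particular, $u$ and $u'$ are congruent.
\item Let $\phi\in K(u)$. If $\langle u,\phi\rangle=\langle u,\mathsf X\cdot\nabla u\rangle$ on an open set, for a Killing field $\mathsf X$ of the plane, then $\phi\in K_0(u)$.
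\item The gradients of $\rho$ and $|\nabla\rho|$ are independent on a dense open set.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Outside a disc, $\Theta$ and $\Theta'\circ A$ both solve \eqref{mad} with the same $\rho$. Their gradients therefore have the same length, so their sum and their difference have orthogonal gradients. At least one of these two gradients has a nonzero limit. By Lemma \ref{orth}, $\Theta'\circ A=\pm\Theta+{\rm const}$. We conclude by comparing the limits of the gradients and using analyticity.

2. The identity holds everywhere by analyticity. The function $e^{icx_2/2}\phi-\mathsf X\cdot\nabla U$ solves the linearized equation for $U$. Outside a disc it has the form $i\varphi U$ with $\varphi$ real. This gives $\dv(\rho^2\nabla\varphi)=0$ and $\nabla\Theta\cdot\nabla\varphi=0$, so $\varphi$ is constant by Lemma \ref{orth}. Writing $\mathsf X=\lambda x^\perp+\mathsf X_0$, we obtain
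\[
\im(\phi/u)=\mathsf X\cdot\nabla\Theta+{\rm const}=\tfrac c2\lambda x_1+o(|x|).
\]
Since $\nabla(\phi/u)$ is square integrable near infinity, Poincar\'e's inequality on large annuli forces $\lambda=0$. Hence $\phi\in K_0(u)$.

3. Suppose not. By analyticity, the two gradients are then dependent wherever $\rho\nabla\rho\ne0$. Let $\Gamma(s)$ be a closed regular level curve of $\rho$, parametrized by arclength, with unit normal $\nu(s)$ and curvature $\kappa(s)$. Near $\Gamma$, the function $|\nabla\rho|$ depends only on $\rho$, so the gradient lines of $\rho$ are straight. Thus
\[
|u|^2(\Gamma(s)+r\nu(s))=N(r)
\]
for small $r$, and then for all $r\in\R$ by analyticity. Differentiating in $s$ shows that $\nabla|u|^2=N'(r)\nu(s)$ at these points. Differentiating once more, at $r=-1/\kappa(s)$, gives $N'(-1/\kappa(s))=0$ whenever $\kappa(s)\ne0$. The zeros of $N'$ are isolated, so $\kappa$ is constant. Then $\Gamma$ is a circle and $\rho$ is radial, which contradicts 1.
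\end{proof}

\subsection{Degenerate waves}

\begin{lemma}\label{deg}
Let $u=u(y,c,b)$ be a degenerate wave covered by a chart. There is $\xi\in\ker\p_y^2f$ such that $\phi=\p_yu\,\xi\notin K_0(u)$ and one of the following holds:
\begin{itemize}
\item[(I)] $\langle u,\phi\rangle$ is invariant under every isometry that preserves $|u|$;
\item[(II)] there is $\zeta\in\R^d$ with $\p_y^3f[\xi,\xi,\cdot]+\p_y^2f[\zeta,\cdot]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
No nontrivial translation preserves $|u|$. By Lemma \ref{phase}, the isometries that do preserve it form a group $\mathsf G$ that embeds in $(\mathbb Z/2)^2$. Each $A\in\mathsf G$ lifts to a unique congruence $\hat A$ that fixes $u$. These commuting involutions preserve $K(u)$ and $K_0(u)$. If some invariant element of $K(u)$ lies outside $K_0(u)$, we are in case (I).

Otherwise, choose a joint eigenvector $\phi\in K(u)\setminus K_0(u)$. Let $\mathsf C$ be the restriction to $K(u)$ of the third derivative of $S$. It corresponds to $\p_y^3f$ on $\ker\p_y^2f$. The map $\Xi^{-1}\hat A\,\Xi$ is smooth near $\Xi^{-1}(u)$: it is affine outside a large disc, and inside it is the composition of $A$ with pointwise smooth maps. It fixes $\Xi^{-1}(u)$ and preserves $S$. At a critical point, the third derivative restricted to the kernel of the Hessian does not depend on the coordinates. Hence $\mathsf C$ is $\mathsf G$-invariant.

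The linear form $\mathsf C(\phi,\phi,\cdot)$ is then invariant, so it vanishes on all noninvariant joint eigenvectors. It also vanishes on $K_0(u)$. Indeed, each direction of $K_0(u)$ is tangent to a curve of translates and phase shifts of $u$. Along such a curve the rank of $\p_y^2f$ is constant, so the derivative of $\p_y^2f$ vanishes on its kernel. All invariant vectors lie in $K_0(u)$, and therefore $\mathsf C(\phi,\phi,\cdot)=0$. This is equivalent to (II).
\end{proof}

To a degenerate wave we attach the constant coefficient operator in the variable $y$
\begin{equation}\label{Lam}
\Lambda=\p_\xi\quad\text{in case (I)},\qquad \Lambda=\p_\xi^2+\p_\zeta\quad\text{in case (II)}.
\end{equation}
It is the first, respectively the second, derivative at $\varepsilon=0$ along the curve $y+\varepsilon\xi+\varepsilon^2\zeta/2$, with $\zeta=0$ in case (I). In both cases, $\Lambda f$ vanishes together with its first derivatives in $(y,\xi,\zeta)$.

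\section{Proof of the rigidity result}\label{s3}

This section proves the following statement.

\begin{proposition}\label{rigid}
There is a set $\mathcal A_0$ of infinite codimension with the following property. Let $b\in\mathcal U\setminus\mathcal A_0$, and let $u^1,\dots,u^n$ be pairwise noncongruent waves for $V_b$. Let $T$ be suitable for them, and cover them by charts of the atlas for $T$, with reduced actions $f^j$. Let each $\Lambda_j$ be either the identity or an operator \eqref{Lam} attached to $u^j$. Then the linear forms $\Lambda_j\p_bf^j$ on $\B$ are linearly independent.
\end{proposition}

Here is the idea, for two waves whose moduli have the same distribution. Add to $W$ a rapidly oscillating function $g(\rho)$. To leading order, the level curves of $\rho$ do not move, and $\frac12|\nabla\rho|^2$ increases by $g(\rho)$. There are then two possibilities. Either the equality of the distributions imposes infinitely many independent conditions on the potential, or the two waves share a second family of integrals over their level curves. We repeat this argument, and we also differentiate with respect to the level. The commutators of these two operations produce enough integrals to recover the Euclidean metric in the coordinates $(\rho,\frac12|\nabla\rho|^2)$, and this determines $\rho$ up to an isometry.

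\subsection{Integrals over level curves}

Near a regular level curve of $\rho$, set
\[
\sigma=|\nabla\rho|,\qquad q=\frac{\sigma^2}2,\qquad \nu=\frac{\nabla\rho}\sigma,\qquad \tau=\nu^\perp,\qquad \kappa=\dv\nu,\qquad \alpha=\p_\tau\Theta,\qquad \beta=\p_\nu\Theta,
\]
and
\[
m=\rho\Big(\alpha^2+\beta^2-\frac{c^2}4\Big)=\Delta\rho-W'(\rho).
\]
A subscript $\tau$ denotes the derivative $\p_\tau=\tau\cdot\nabla$. An \emph{invariant} is a smooth function $I$ of $(\rho,q)\in(0,\infty)^2$, of $c$, and of finitely many of the variables
\[
\p_\tau^{j+1}q,\qquad\p_\tau^j\kappa,\qquad\p_\tau^j\alpha,\qquad\p_\tau^j\beta\qquad(j\ge0).
\]
We write $[I]_t(u)=\int_{\{\rho=t\}}I\,d\ell$.

We define three kinds of derivations on invariants. All of them annihilate $c$.
\begin{itemize}
\item The first is the partial derivative $\p_q$. It commutes with $\p_\tau$.
\item The second, $Z$, commutes with $\p_\tau$ and is given by
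\[
Z\rho=1,\qquad Zq=m,\qquad Z\kappa=Z\alpha=0,\qquad Z\beta=-2\beta/\rho .
\]
\item The third depends on a smooth function $\Phi(q)$. With $v=\Phi'(q)$, it is given by
\begin{gather*}
\delta_\Phi\rho=0,\qquad\delta_\Phi q=-\kappa\Phi,\qquad\delta_\Phi\kappa=-v_{\tau\tau}-\kappa^2v,\\
\delta_\Phi\alpha=(v\beta)_\tau-\kappa v\alpha,\qquad\delta_\Phi\beta=-(v\alpha)_\tau-\kappa v\beta,\qquad
\delta_\Phi\p_\tau=\p_\tau\delta_\Phi-\kappa v\p_\tau .
\end{gather*}
\end{itemize}
We put $\mathcal D_\Phi I=\delta_\Phi I+\kappa vI$. None of these operators involves $V$. The coefficients of $Z$ do not depend on $q$, and those of $\mathcal D_\Phi$ depend on $q$ only through $\Phi$ and its derivatives, linearly. Hence
\begin{equation}\label{comm}
[\p_q,Z]=0,\qquad[\p_q,\mathcal D_\Phi]=\mathcal D_{\Phi'} .
\end{equation}

Now take $\Phi=\sigma=\sqrt{2q}$, so that $v=1/\sigma$. The vector field $D=v\p_\nu$ carries level curves to level curves. It satisfies
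\[
D\nu=-v_\tau\tau,\qquad D\kappa=-v_{\tau\tau}-\kappa^2v,\qquad[D,\p_\tau]=-\kappa v\p_\tau,
\]
and it stretches arclength at the rate $\kappa v$. We also have $Dq=\Delta\rho-\kappa\sigma$ and $\dv\tau=v_\tau/v$. Together with \eqref{mad}, these formulas give $D=\delta_\sigma+Z+W'(\rho)\p_q$. Therefore, wherever $\TW(u)=0$,
\begin{equation}\label{evol}
\frac d{dt}[I]_t=[\mathcal MI]_t+W'(t)[\p_qI]_t,\qquad\text{where}\quad\mathcal M=\mathcal D_\sigma+Z .
\end{equation}

Fix finitely many charts of the atlas for the same $T$. Let $\z$ denote the finite dimensional variable that consists of the $(y^j,c_j)$ and of the coefficients of arbitrary constant coefficient operators $\Lambda_j$ of order at most two in $y^j$. Define
\[
G_I(t;\z,b)=\sum_j\Lambda_j\,[I]_t\big(u^j(y^j,c_j,b)\big),\qquad t\in T .
\]
By Proposition \ref{chart}, this function is smooth, and \eqref{evol} gives
\begin{equation}\label{evolG}
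\p_tG_I=G_{\mathcal MI}+W'(t)\,G_{\p_qI}.
\end{equation}

\subsection{Oscillating perturbations of the potential}

A direction $\dot b\in\B$ changes $W$ by $g(r)=\frac14(1-r^2)^2\dot b(r^2)$. By Weierstrass' theorem, $\B$ is dense in $\{\dot b\in C^k([0,s_0]):\dot b(1)=0\}$ for all $k$ and all $s_0>1$. The derivative $\p_bu[\dot b]$ is obtained by inverting the linearization of \eqref{LS}. Hence the maps $\dot b\mapsto\p_bG_I[\dot b]\in C^0(T)$ and $\dot b\mapsto\Lambda_j\p_bf^j[\dot b]$ are continuous for one of these $C^k$ norms. They extend by continuity to all $g\in C_c^\infty(\operatorname{int}T)$.

\begin{lemma}\label{osc}
If $G_{\p_qI}(\cdot\,;\z,b)\not\equiv0$ on $T$, then the linear map $\p_bG_I(\cdot\,;\z,b):\B\to C^0(T)$ has infinite rank.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\operatorname{int}T)$ with $\chi G_{\p_qI}\not\equiv0$, and let $g_\omega(r)=\chi(r)\sin(\omega r)$. We claim that, uniformly on $T$ as $\omega\to\infty$,
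\begin{equation}\label{resp}
\p_bG_I(t)[g_\omega]=g_\omega(t)\,G_{\p_qI}(t)+O(1/\omega).
\end{equation}
The right-hand side tends to zero weakly in $L^2(T)$, but not strongly. It therefore cannot stay in a finite dimensional space, and the lemma follows.

To prove \eqref{resp}, we work in one chart. Let $\mathcal O_k$ be the set of finite sums of terms
\[
\omega^{-l}\big(a_1\cos(\omega\rho)+a_2\sin(\omega\rho)\big),\qquad l\ge k,
\]
where $a_1,a_2$ are smooth in $(x,y)$, independent of $\omega$, and supported in $\rho^{-1}(\operatorname{supp}\chi)$. On such a term, $L_u$ acts to leading order as multiplication by $\omega^2\sigma^2$. For any $N$, we can thus construct by recursion a function $\dot u_N$ such that
\[
\dot u_N+\frac{\chi(\rho)\cos(\omega\rho)}{\omega\sigma^2}\,\frac u\rho\in\mathcal O_2,\qquad
L_u\dot u_N+g_\omega'(\rho)\frac u\rho\in\mathcal O_N .
\]
This function is supported in $B_{R-1}\setminus\Omega$, where $\Xi$ is affine and the $\mathfrak e_j$ vanish. So $(\dot u_N,0)$ solves the linearization of \eqref{LS} up to an error in $\mathcal O_N$. The inverse of that linearization is bounded and smooth in $y$. By interior regularity, the true derivative $\dot u$ differs from $\dot u_N$ by $O(\omega^{-N+C_k})$ in $C^k(B_{R-1})$, and the same holds for two derivatives in $y$. Taking $N$ large, we may replace $\dot u$ by $\dot u_N$.

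The leading term of $\dot u_N$ is a real multiple of $u$. Consequently
\[
\dot\rho\in\mathcal O_1,\qquad\dot\Theta\in\mathcal O_2,\qquad\dot q=\nabla\rho\cdot\nabla\dot\rho\in g_\omega(\rho)+\mathcal O_1 .
\]
Since $\p_\tau\rho=0$, the operator $\p_\tau$ preserves each $\mathcal O_k$ and annihilates $g_\omega(\rho)$. It follows that $\dot\nu=\sigma^{-1}(\p_\tau\dot\rho)\tau$, $\dot\kappa=\dv\dot\nu$, $\dot\alpha$ and $\dot\beta$ belong to $\mathcal O_1$. The variation of any derivative $h_\tau$ is $\p_\tau\dot h+\dot\tau\cdot\nabla h$. By induction, the variations of all the tangential derivatives of $q,\kappa,\alpha,\beta$ also belong to $\mathcal O_1$.

Hence $\dot I\in g_\omega(\rho)\p_qI+\mathcal O_1$. The variation of $[I]_t$ is
\[
\int_{\{\rho=t\}}\Big(\dot I-\frac{\dot\rho}\sigma(\p_\nu I+\kappa I)\Big)d\ell=g_\omega(t)[\p_qI]_t+O(1/\omega).
\]
On $\{\rho=t\}$ the oscillating factors are $\cos(\omega t)$ and $\sin(\omega t)$, which do not depend on $y$. The estimate may therefore be differentiated twice in $y$, and \eqref{resp} follows.
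\end{proof}

We can now define $\mathcal A_0$. Let $\mathcal I$ be the countable set of invariants obtained from $1/\sigma$ by applying finite words in $\p_q$ and $\mathcal M$. Let $\mathcal A_0$ be the set of $b$ such that, for some $T$, some finite list of charts of the atlas, some $I\in\mathcal I$ and some $\z$,
\[
G_I(\cdot\,;\z,b)\equiv0\qquad\text{and}\qquad G_{\p_qI}(\cdot\,;\z,b)\not\equiv0\qquad\text{on }T .
\]

\begin{lemma}
The set $\mathcal A_0$ has infinite codimension.
\end{lemma}

\begin{proof}
Let $H\subset\B$ be finite dimensional, and take $M>\dim\z+\dim H$. At a point $(\z,b)$ as above, Lemma \ref{osc} provides rational numbers $t_1,\dots,t_M\in T$ such that the forms $\p_bG_I(t_i)$ are independent. Apply Lemma \ref{sard} to the map
\[
\big((\z,\hat b),b\big)\mapsto\big(G_I(t_i;\z,b+\hat b)\big)_{1\le i\le M},\qquad\hat b\in H .
\]
Its derivative in $(\z,\hat b)$ is never onto, for dimensional reasons. There are countably many such maps, so $\mathcal A_0+H$ is negligible.
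\end{proof}

\subsection{Generation of invariants}

We put
\[
\J=(\rho,q,\kappa,q_\tau^2,m).
\]
Since $m=\Delta\rho-W'(\rho)$, the map $\J$ depends only on $\rho$, and it transforms naturally under isometries of the plane.

\begin{lemma}\label{gen}
Let $b\in\mathcal U\setminus\mathcal A_0$, and suppose that $\sum_j\Lambda_j\p_bf^j=0$ at $(\z,b)$. Then $G_I\equiv G_{ZI}\equiv0$ on $T$ for every invariant $I=q_\tau^2\,h(q,\kappa,q_\tau^2,m)$ with $h$ smooth. In particular,
\begin{equation}\label{law}
\sum_j\Lambda_j\int_{\R^2}h\big(\J(u^j)\big)\,dx=0
\end{equation}
for every smooth $h$ with compact support in $\{\rho\in\operatorname{int}T,\ q>0,\ q_\tau^2>0\}$.
\end{lemma}

\begin{proof}
Let $\N$ be the space of invariants $I$ with $G_I\equiv0$. Let $\N_\infty$ be the space of invariants whose images under all words in $\p_q$ and $\mathcal M$ lie in $\N$. Both spaces are closed under $C^\infty_{\rm loc}$ convergence in a fixed finite set of variables.

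\medskip
\emph{Step 1: $1/\sigma\in\N_\infty$.} The hypothesis and the coarea formula give $\int g(t)G_{1/\sigma}(t)\,dt=0$ for all $g\in C_c^\infty(\operatorname{int}T)$. Thus $1/\sigma\in\N$. If $I\in\mathcal I\cap\N$, then $\p_qI\in\N$ because $b\notin\mathcal A_0$, and then $\mathcal MI\in\N$ by \eqref{evolG}. By induction, $\mathcal I\subset\N$.

\medskip
\emph{Step 2: $\N_\infty$ contains all functions of $q$, and is stable under $Z$ and all the $\mathcal D_\Phi$.} It contains the derivatives of $1/\sigma$ in $q$, hence the functions $q^{1/2-k}$ for $k\ge1$. It is stable under $\p_q$ and $\mathcal M$. By \eqref{comm}, it is therefore stable under $\mathcal D_\Phi$ for $\Phi=q^{1/2-k}$, $k\ge1$. These powers span a dense subspace of $C^\infty(0,\infty)$. Finally, $Z=\mathcal M-\mathcal D_\sigma$.

\medskip
\emph{Step 3: monomials.} For $\Phi\equiv1$ we have $\mathcal D_1(h(q)\kappa^k)=-h'(q)\kappa^{k+1}$. Hence $h(q)\kappa^k\in\N_\infty$ for all $h$ and $k$.

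Suppose that, for some $l\ge0$, the space $\N_\infty$ contains $h(q)\kappa^kq_\tau^{2l}$ for all $h$ and $k$. Let $\lambda\in\R$ and $n\ge0$. Then
\[
Z^n\big(e^{-\lambda q}h(q)\kappa^kq_\tau^{2l}\big)=e^{-\lambda q}\sum_{r=0}^n(-\lambda)^rI_r,
\qquad I_n=m^nh(q)\kappa^kq_\tau^{2l},
\]
where the $I_r$ depend only on $\rho,c,q,\kappa,\alpha,\beta,q_\tau,\alpha_\tau,\beta_\tau$. Apply $\mathcal D_\Phi$ with $\Phi=e^{\lambda q}$. The exponentials cancel, and we obtain a polynomial in $\lambda$ with values in $\N_\infty$. All its coefficients belong to $\N_\infty$.

Let us find the leading coefficient. The quantities $e^{-\lambda q}\delta_\Phi(\cdot)$ are polynomials in $\lambda$. Their degree is $0$ for $q$, at most $1$ for $q_\tau$, at most $2$ for $\alpha$ and $\beta$, and at most $3$ for $\alpha_\tau$ and $\beta_\tau$. For $\kappa$,
\[
e^{-\lambda q}\delta_\Phi\kappa=-\lambda^3q_\tau^2+O(\lambda^2).
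\]
The term $\kappa v$ and the derivative of $e^{-\lambda q}$ each contribute only one power of $\lambda$. Since $I_n$ does not involve $\alpha_\tau$ or $\beta_\tau$, the coefficient of $\lambda^{n+3}$ is
\[
(-1)^{n+1}q_\tau^2\,\p_\kappa I_n=(-1)^{n+1}k\,h(q)\,\kappa^{k-1}q_\tau^{2l+2}m^n .
\]
The case $n=0$ closes the induction on $l$. The general case then shows that
\[
h(q)\,\kappa^kq_\tau^{2l+2}m^n\in\N_\infty\qquad\text{for all $h$ and all }k,l,n\ge0 .
\]

Polynomial approximation and Step 2 give the first assertion. We obtain \eqref{law} by applying it at each level $t$ and using the coarea formula.
\end{proof}

\subsection{Proof of Proposition \ref{rigid} completed}

\emph{Step 1: sheets.} Consider finitely many waves for the same potential, a set $T$ that is suitable for them, and one of these waves, $u$. By Lemma \ref{phase}, the image of $(\rho,q)$ for $u$ contains an open subset of $\operatorname{int}T\times(0,\infty)$. By Sard's theorem and compactness, this subset contains a disc $\Sigma$ over which the map $(\rho,q)$ of each wave is a trivial finite covering, possibly empty. Call the local inverses $x_a:\Sigma\to\R^2$ the \emph{sheets}, and set
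\[
\kk_a=(\kappa,q_\tau^2,m)\circ x_a .
\]
These maps are analytic, and $q_\tau^2>0$ on the sheets. After replacing $\Sigma$ by a smaller disc, any two of the $\kk_a$ are either identical or have graphs at positive distance from each other. In the first case we write $a\sim a'$.

The Gram matrix of $(\nabla\rho,\nabla q)$ is a function of $\J$, because
\begin{equation}\label{gram}
|\nabla\rho|^2=2q,\qquad\nabla\rho\cdot\nabla q=\sigma\p_\nu q,\qquad|\nabla q|^2=(\p_\nu q)^2+q_\tau^2,\qquad
\p_\nu q=\sigma\big(W'(\rho)+m-\kappa\sigma\big).
\end{equation}
So $\kk_a$ determines the pull-back of the Euclidean metric by $x_a$. If $a\sim a'$, then $x_{a'}=A\circ x_a$ for an isometry $A$ of the plane, and the two sheets have the same Jacobian. The moduli of the two corresponding waves are related by $A$ on an open set, hence everywhere by analyticity.

\medskip
\emph{Step 2: waves with isometric moduli are congruent.} Let $u,u'$ be waves for $V_b$ with $|u'|\circ A=|u|$. By Lemma \ref{phase}, it suffices to prove that their speeds are equal. Choose a set that is suitable for the pair, and charts of the atlas that cover them. Their forms $\p_bf$ coincide, so Lemma \ref{gen} applies with $\Lambda_1=1$ and $\Lambda_2=-1$.

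We have $Zm=m/\rho-4\beta^2$ and $Z(q_\tau^2)=2q_\tau m_\tau$. For $I$ as in Lemma \ref{gen}, the invariant $ZI$ is therefore the sum of $-4\beta^2\p_mI$ and of terms that depend only on $\rho$ and are unchanged by isometries. Those terms have the same integrals for $u$ and $u'$. Since $\p_mI$ is an arbitrary function of $(q,\kappa,q_\tau^2,m)$ on $\{q_\tau^2>0\}$, the integral $\int h(\J)\beta^2dx$ is the same for $u$ and $u'$, for every $h$ as in \eqref{law}.

Take $h$ supported near the graph of one $\kk_a$. The two waves have the same number of sheets equivalent to $a$. By statement 1 of Lemma \ref{phase}, $\beta^2$ takes the same values on equivalent sheets of a single wave. Hence $\beta'^2\circ A=\beta^2$ on an open set. By analyticity, for one choice of sign,
\[
\nabla\rho\cdot\nabla(\Theta'\circ A\pm\Theta)=0\qquad\text{outside a disc.}
\]
If the speeds were different, the field $\nabla(\Theta'\circ A\pm\Theta)$ would have a nonzero limit at infinity. Its integral curves through distant points would go to infinity, and $\rho$ would be constant along them. This would give $\rho\equiv1$ near infinity, a contradiction.

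\medskip
\emph{Step 3: independence.} Suppose that $\sum_j\lambda_j\Lambda_j\p_bf^j=0$ with, say, $\lambda_1\ne0$. Then \eqref{law} holds for the operators $\lambda_j\Lambda_j$. Apply Step 1 with $u=u^1$, and fix a sheet $a_0$ of $u^1$. By Step 2, no sheet of another $u^j$ is equivalent to $a_0$. If $h$ is supported close to the graph of $\kk_{a_0}$, only $u^1$ contributes to \eqref{law}.

The operator $\Lambda_1$ is the derivative of order $r\in\{0,1,2\}$ at $\varepsilon=0$ along a curve $u_\varepsilon$ in the chart. Over compact subsets of $\Sigma$, the sheets persist for small $\varepsilon$ and no new ones appear. Let $J_a(\varepsilon)>0$ be the absolute values of their Jacobians. Then \eqref{law} reads
\begin{equation}\label{sheet}
\frac{d^r}{d\varepsilon^r}\Big|_{\varepsilon=0}\ \sum_{a\sim a_0}\int_\Sigma h\big(\rho,q,\kk_a(\varepsilon)\big)\,J_a(\varepsilon)\,d\rho\,dq=0 .
\end{equation}
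Let $\chi\in C_c^\infty(\Sigma)$ be arbitrary. We prescribe $h$ near the graph of $\kk_{a_0}$, and a dot denotes the derivative in $\varepsilon$ at $0$.
\begin{itemize}
\item If $r=0$, the choice $h=\chi$ contradicts \eqref{sheet}.
\item If $r=1$, take for $h$ the components of $\chi\,(\kk-\kk_{a_0})$. This gives $\sum_{a\sim a_0}\dot\kk_a=0$. The equivalent sheets are the images of $x_{a_0}$ under isometries that preserve $\rho$. By condition (I), these isometries also preserve $\dot\rho$. Thus all the $\dot\kk_a$ are equal, and $\dot\kk_{a_0}=0$.
\item If $r=2$, take $h=\chi\,|\kk-\kk_{a_0}|^2$. This gives $\sum_{a\sim a_0}|\dot\kk_a|^2=0$, and again $\dot\kk_{a_0}=0$.
\end{itemize}
In the last two cases, \eqref{gram} shows that the pull-back of the Euclidean metric by $x_{a_0}(\varepsilon)$ has zero derivative at $\varepsilon=0$. Hence $\mathsf X=\dot x_{a_0}\circ x_{a_0}^{-1}$ is a Killing field. The function $|u_\varepsilon|\circ x_{a_0}(\varepsilon)$ does not depend on $\varepsilon$, so $\dot\rho=-\mathsf X\cdot\nabla\rho$ on an open set. By Lemma \ref{phase}, $\phi=\dot u$ belongs to $K_0(u^1)$. This contradicts the choice of $\phi$ in Lemma \ref{deg}, and completes the proof. \qed

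\section{Proof of the uniqueness results}\label{s4}

\subsection{Proof of Theorem \ref{all}}

Statement 4 is a special case of Proposition \ref{rigid}. For the others, we use the following countable family of analytic functions $F(\z,b)$, built from the charts of the atlas:
\begin{align*}
&{\rm(a)}\quad F=\sum_j\lambda_jf^j(y^j,c,b),&&\z=\big((y^j),c,\lambda\big),\quad\textstyle\sum\lambda_j=0;\\
&{\rm(b)}\quad F=\sum_j\lambda_j\big(f^j(y^j,c_j,b)+c_j\pp\big),&&\z=\big((y^j),(c_j),\pp,\lambda\big),\quad\textstyle\sum\lambda_j=0;\\
&{\rm(c)}\quad F=\p_\xi f(y,c,b)\ \text{ or }\ F=(\p_\xi^2+\p_\zeta)f(y,c,b),&&\z=(y,c,\xi,\zeta).
\end{align*}
We say that $F$ is \emph{stationary} at a point if $F=0$ and $\p_\z F=0$ there. Whenever finitely many waves are considered below, we choose a suitable $T$ and cover them by charts of the atlas for $T$.

\medskip
\emph{Step 1: a bound on the number of coincidences.} Fix a subspace $H\subset\B$ of finite dimension $k$. Apply Lemma \ref{sard}, with $M=1$, to all the finite sums $\sum_i\nu_iF_i(\z_i,b+\hat b)$. Their finite dimensional variables are the $\nu_i\in\R$, the $\z_i$ and $\hat b\in H$. We obtain a negligible set $N_H$, which we enlarge so that it contains $\mathcal A_0+H$.

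From now on, let $b\in(b_0+H)\cap\mathcal U$ with $b_0\notin N_H$. Then $b\notin\mathcal A_0$, and
\begin{equation}\label{star}
\text{if $F_1,\dots,F_n$ are stationary at points $(\z_i,b)$, the forms $\p_bF_i$ span a space of dimension at most $k$.}
\end{equation}
Indeed, if $\sum\nu_i\p_bF_i$ vanishes on $H$, then $\sum\nu_iF_i$ vanishes together with its derivatives in all the finite dimensional variables. By the choice of $N_H$, the form $\sum\nu_i\p_bF_i$ must then vanish on all of $\B$.

\medskip
\emph{Step 2: statements 1 and 2.} Let $u^1,\dots,u^n$ be pairwise noncongruent waves with the same speed and action. The function (a) is stationary whenever $\sum\lambda_j=\sum\lambda_jP(u^j)=0$. These $\lambda$ form a space of dimension at least $n-2$, on which $\lambda\mapsto\p_bF$ is injective by Proposition \ref{rigid}. By \eqref{star}, $n\le k+2$.

For waves with the same momentum $\pp$ and the same energy, the function (b) is stationary whenever $\sum\lambda_j=\sum\lambda_jc_j=0$. We get $n\le k+2$ in the same way.

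If two noncongruent waves have the same triple $(c,P,E)$, then (a) is stationary with $\lambda=(1,-1)$. Waves with different triples are not congruent. By Proposition \ref{rigid} and \eqref{star}, there are at most $k$ such triples.

\medskip
\emph{Step 3: statement 3.} Let $\mathcal C$ be the set of speeds $c$ for which some function of type (a) or (c) has a zero $(\z,b)$ where $\p_cF\ne0$, while the derivatives in the other components of $\z$ vanish. Near such a zero, the equation $F(\cdot,b)=0$ defines $c$ as an analytic function of the other components, and the zero is a critical point of this function. An analytic function has countably many critical values \cite{SS}. Hence $\mathcal C$ is countable.

Call a speed \emph{bad} if it carries a degenerate wave, or two noncongruent waves with the same action. A bad speed gives a function of type (c), by Lemma \ref{deg}, or of type (a), with $\lambda=(1,-1)$. This function vanishes together with its derivatives in all the components of $\z$, except possibly $c$. If the speed is not in $\mathcal C$, the function is stationary. Proposition \ref{rigid} and \eqref{star} show that there are at most $k$ bad speeds outside $\mathcal C$.

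\medskip
Let $\mathcal A$ be the set of $b\in\mathcal U$ for which one of the statements 1--4 fails. We have shown that $\mathcal A+H\subset N_H$ for every $H$. Thus $\mathcal A$ has infinite codimension. The last assertion of the theorem is the case $H=\{0\}$. \qed

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: piecewise analyticity.} In this step, $V$ is any admissible potential with $a'(1)\neq-1$. Let $\mathsf J\subset(0,\infty)$ be a compact interval. By Theorem \ref{thCM}, the minimizers with momentum in $\mathsf J$ form a compact set modulo translations. Up to translations, they are therefore all of the form $u(y,c,b)$, with $(y,c)$ in one of finitely many compact boxes contained in charts.

On these boxes, the waves are given by $\p_yf=0$. Their momentum is $-\p_cf$, their energy is $f-c\p_cf$, and they are degenerate when $\dim\ker\p_y^2f>3$. Moreover, $\Em(\pp)$ is the least energy among those with momentum $\pp$. Consequently, the graph of $\Em$ over $\mathsf J$ is definable in the o-minimal structure $\R_{\rm an}$. So is the set of $\pp\in\mathsf J$ that carry a degenerate minimizer.

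In this structure, a definable subset of $\R$ is a finite union of points and intervals, and a definable function of one variable is analytic outside a finite set \cite{DM}. In particular, $\Em$ is analytic on $\mathsf J$ outside a finite set.

\medskip
\emph{Step 2: stability.} From now on, $b$ satisfies the conclusions of Theorem \ref{all}. By statement 1 there, $\mathcal S_\pp$ is a finite union of orbits.

Distinct orbits are at positive distance from each other. Indeed, suppose that $D_0(u,e^{i\gamma_n}v(\cdot-X_n))\to0$ for two waves $u,v$. The sequence $X_n$ is bounded, since otherwise $\nabla u=0$. Passing to the limit shows that $u$ lies in the orbit of $v$.

By the compactness in Theorem \ref{thCM} and the conservation of $E$ and $P$, a solution that starts close enough to $\mathcal S_\pp$ stays in any prescribed neighbourhood of $\mathcal S_\pp$. Being continuous in time, it stays near a single orbit. This proves 1.

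\medskip
\emph{Step 3: uniqueness and nondegeneracy.} By concavity, every minimizer of speed $c$ has action $\max_\pp(\Em(\pp)-c\pp)$. By statement 1 of Theorem \ref{all}, a given speed thus occurs for finitely many momenta only. Hence $\Em$ is strictly concave. By statement 3 of that theorem, only countably many momenta carry a degenerate minimizer. By Step 1, these momenta form a locally finite set.

If $\Em$ is differentiable at $\pp$, all the minimizers have the same triple $(c,P,E)$. By statement 2 of Theorem \ref{all}, they are congruent, except for finitely many $\pp$.

Let $\mathcal P$ consist of these finitely many momenta, the momenta that carry a degenerate minimizer, the points where $\Em$ is not analytic, and the zeros of $\Em''$. By Step 1 and strict concavity, $\mathcal P$ is locally finite. This proves 2.

\medskip
\emph{Step 4: the branch.} Let $\pp\notin\mathcal P$ and $u\in\mathcal S_\pp$. Take a chart centred at $u$, so that $d=3$. As $\pp'\to\pp$, compactness and uniqueness allow us to choose $u'\in\mathcal S_{\pp'}$ converging to $u$. The maps
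\[
(X,\gamma)\mapsto\ell\big(e^{i\gamma}u'(\cdot+X)-u\big)\in\R^3
\]
converge in $C^1$ near the origin to a local diffeomorphism that vanishes at $0$. After a small translation and phase shift, we thus have $u'=u(0,\Em'(\pp'),b)$. This expression is analytic in $\pp'$, in the coordinates of the chart, which proves 3.

\medskip
\emph{Step 5: the generic case.} Suppose that $b$ also avoids the negligible set of Theorem \ref{all}. Then $\mathcal S_\pp$ contains at most two classes, and only one if $\Em$ is differentiable at $\pp$. If $\Em$ is not differentiable at $\pp$, take limits of minimizers with momenta tending to $\pp$ from the left and from the right. They are minimizers with the two different speeds $\Em'(\pp\pm)$, hence are not congruent. \qed

\section{Potentials with exceptional momenta}\label{s5}

We prove Theorem \ref{corner}. Put $\delta=|\varepsilon|+\|b\|$, and let $V^0$ and $\Em^0$ correspond to $\delta=0$. With $\eta=s-1$, we have $V^0=\frac14(\eta^2-\eta^3+\eta^4)$ and $(V^0)''=\frac14(2-6\eta+12\eta^2)>0$. By Cauchy's estimates for $b$, the potential $V$ is strictly convex for small $\delta$. Moreover $|V-V^0|\le C\delta V^0$, so that
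\[
|\Em-\Em^0|\le C\delta\Em^0 .
\]
The condition $\varepsilon+b'(1)\neq0$ means that $a'(1)\ne-1$, so all of Theorem \ref{thCM} applies to $V$.

We will find $c\in(1,\sqrt2)$ that is not the speed of any minimizer when $\delta$ is small. This is enough. Indeed, the slopes of $\Em$ decrease from $\sqrt2$ to $0$, so $c\in[\Em'(\pp+),\Em'(\pp-)]$ for some $\pp>0$. The function $\Em$ is then not differentiable at $\pp$, and we conclude as in Step 5 above.

Suppose that $u$ is a minimizer of speed $c\in(1,\sqrt2)$. The constants $C$ below do not depend on $c$, nor on $\delta$ when $\delta$ is small.

\medskip
\emph{Step 1: $u$ has small amplitude.} By concavity, $c\le\Em(\pp)/\pp$. Since $\Em^0(\pp)/\pp\to0$, this gives $\pp\le C$ and $E(u)\le C$. Hence $\|\nabla u\|_{L^\infty}\le C$. By \eqref{poho},
\begin{equation}\label{trans}
\int|\p_1u|^2=E(u)-c\pp=\max_{\pp'}\big(\Em(\pp')-c\pp'\big),
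\end{equation}
and this quantity is at most $(\sqrt2-c)\pp$. Integrate in $x_2$ the inequality
\[
\sup_{x_1}(\rho-1)^2\le2\|\rho-1\|_{L^2_{x_1}}\|\p_1\rho\|_{L^2_{x_1}},
\]
and use the Lipschitz bound. We get $\|\rho-1\|_{L^\infty}^3\le C(\sqrt2-c)^{1/2}$. For $c$ close to $\sqrt2$, we can thus write $u=\rho e^{i\theta}$ in the whole plane. The function $\eta=\rho^2-1$ is small in $L^\infty$ and bounded in $L^2$.

\medskip
\emph{Step 2: an energy inequality.} Since $P(u)=-\frac12\int\eta\,\p_2\theta$, we have
\[
0\ge E(u)-\sqrt2P(u)=\mathsf D+\frac14\int\eta^2\big(a(\rho^2)-\rho^{-2}\big),
\]
where
\[
\mathsf D=\frac12\int|\nabla\rho|^2+\rho^2(\p_1\theta)^2+\Big(\rho\,\p_2\theta+\frac\eta{\sqrt2\rho}\Big)^2 .
\]
Our choice of $a$ gives $|a(\rho^2)-\rho^{-2}|\le C(\delta|\eta|+\eta^2)$. Setting $\mathsf n=\|\eta\|_{L^4}^4$, we obtain $\mathsf D\le C(\delta+\mathsf n)$.

The field $\nabla\theta+\eta\,\vec e_2/\sqrt2$ has curl $\p_1\eta/\sqrt2$, and the square of its $L^2$ norm is at most $C(\mathsf D+\mathsf n)$. Therefore
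\[
\mathsf Q:=\int\mathsf s(\xi)^2|\hat\eta(\xi)|^2d\xi\le C(\delta+\mathsf n),\qquad\text{where}\quad\mathsf s(\xi)^2=|\xi|^2+\frac{\xi_1^2}{|\xi|^2}.
\]

\medskip
\emph{Step 3: conclusion.} The set $\{\mathsf s\le\lambda\}$ has measure at most $4\lambda^3$. Let $\eta_\lambda$ be the part of $\eta$ with frequencies in $\{\lambda/2<\mathsf s\le\lambda\}$. By Bernstein's inequality,
\[
\|\eta_\lambda\|_{L^4}\le C\min\big(\lambda^{3/4}\|\eta\|_{L^2},\ \lambda^{-1/4}\mathsf Q^{1/2}\big).
\]
Summing over dyadic $\lambda$ gives
\[
\mathsf n\le C\|\eta\|_{L^2}\mathsf Q^{3/2}\le C(\delta+\mathsf n)^{3/2}.
\]
We now fix $c$ so close to $\sqrt2$ that, by Step 1, $\mathsf n$ is small enough for the last term to be absorbed. Then $\mathsf n\le C\delta$, and so
\[
\int|\p_1u|^2\le2\mathsf D\le C\delta .
\]
On the other hand, $(\Em^0)'(0+)=\sqrt2>c$. The maximum in \eqref{trans} is therefore bounded from below by a positive constant as $\delta\to0$. This is a contradiction for small $\delta$. \qed

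\end{document}
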